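\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tilt}{tilt}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title{Minimal tilting modules and Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

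\begin{abstract}
For a finite dimensional algebra $\Lambda$ and $0\le n\le\infty$, we give a
short proof of the theorem of Iyama--Zhang that the poset $\tilt_n\Lambda$ of
tilting modules of projective dimension at most $n$ has a minimal element if
and only if it has a minimum, if and only if the modules of projective
dimension at most $n$ form a contravariantly finite subcategory. We show that
the minimality of a tilting module $T$ is detected by the minimal right
$\add T$-approximation of one explicit module. One mutation and Nakayama's
lemma then show that a minimal element is the minimum.
\end{abstract}

\maketitle

\section{Introduction}

Tilting modules over an algebra are organized by a partial order, which goes
back to Riedtmann and Schofield \cite{RS} and is closely tied to mutation
\cite{HaU2,AiI}. The regular module is always its maximum. Whether it has a
minimum depends on the modules of finite projective dimension.

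Let $\Lambda$ be an algebra and $\modu\Lambda$ the category of finitely
generated right $\Lambda$-modules. For a module $T$, we write $\add T$ for the
direct summands of the modules $T^{\oplus r}$. A \emph{finite
$\add T$-coresolution} of $M$ is an exact sequence
$0\to M\to T^0\to\cdots\to T^m\to0$ with all $T^j\in\add T$. We call $T$
\emph{tilting} if its projective dimension $\pd T$ is finite,
$\Ext^{>0}_\Lambda(T,T)=0$, and $\Lambda$ has a finite $\add T$-coresolution.
For a module or a class of modules $\CC$, put
\begin{align*}
\CC^\bot&=\{M\in\modu\Lambda\mid\Ext^{>0}_\Lambda(\CC,M)=0\},\\
{}^\bot\CC&=\{M\in\modu\Lambda\mid\Ext^{>0}_\Lambda(M,\CC)=0\}.
\end{align*}
Let $\tilt\Lambda$ be the set of tilting modules, where $T$ and $V$ are
identified if $\add T=\add V$. It is partially ordered by setting $T\ge V$ when
$V\in T^\bot$ \cite{RS,HaU2,AiI}. Let $\PP_n(\Lambda)$ consist of the modules
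of projective dimension at most $n$, let $\PP_\infty(\Lambda)$ consist of those
of finite projective dimension, and put
$\tilt_n\Lambda=\PP_n(\Lambda)\cap\tilt\Lambda$.

Recall that a \emph{right $\CC$-approximation} of $M$ is a morphism $X\to M$
with $X\in\CC$ through which every morphism from a module in $\CC$ to $M$
factors. If every module has one, $\CC$ is \emph{contravariantly finite}. Our
aim is a simpler proof of the following theorem of Iyama and Zhang
\cite[Theorems 1.2 and 3.1]{IZ}. Happel and Unger had proved
(1)$\Leftrightarrow$(5) for $n=\infty$ \cite[Theorem 3.3]{HaU2} and
(3)$\Leftrightarrow$(5) for finite $n$ \cite[Corollary 2.3]{HaU1}.

\begin{theorem}[Theorem \ref{main}]\label{intro main}
For any algebra $\Lambda$ and any $n\in\{0,1,2,\ldots\}\cup\{\infty\}$, the
conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item Some element of $\tilt_n\Lambda$ is minimal.
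\item Some element of $\tilt_n\Lambda$ is the minimum.
\item $\PP_n(\Lambda)\subseteq{}^\bot T$ for some $T\in\tilt_n\Lambda$.
\item $\PP_n(\Lambda)={}^\bot(T^\bot)$ for some $T\in\tilt_n\Lambda$.
\item $\PP_n(\Lambda)$ is contravariantly finite in $\modu\Lambda$.
\end{enumerate}
\end{theorem}

The difficulty is to deduce the other conditions from (1). The proof in
\cite{IZ} goes through seven equivalent conditions on a minimal $T$. It shows
by an iterated construction that certain monomorphisms in $\add T$ split, and
deduces that $\PP_n(\Lambda)\cap T^\bot=\add T$. It then uses the cotorsion pair
of $T$ to see that $\add T$ is a minimal cogenerator for $\PP_n(\Lambda)$.
Finally, (3) follows from a relative version of the Auslander--Smal\o{} theory
of cocovers \cite{AuS}, and (4) from a further resolution argument.

We replace these steps by the study of a single module. With $\DD$ the standard
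duality, $\Omega^{-n}$ the $n$-th cosyzygy and $S=\Lambda/\rad\Lambda$, put
\begin{equation}\label{N}
N=\begin{cases}
\DD\Lambda\oplus\Omega^{-n}S&\text{if }n<\infty,\\
\DD\Lambda&\text{if }n=\infty.
\end{cases}
\end{equation}

\begin{proposition}[Proposition \ref{key}]\label{intro key}
Let $T\in\tilt_n\Lambda$, and let $U\to N$ be a minimal right
$\add T$-approximation. Then
\[T\text{ is minimal in }\tilt_n\Lambda\iff\add U=\add T
\iff{}^\bot(T^\bot)=\PP_n(\Lambda).\]
\end{proposition}

Indeed, the summands of $T$ that do not occur in $U$ can be mutated without
leaving $\PP_n(\Lambda)$. If all summands occur, Nakayama's lemma gives the
required vanishing of $\Ext$. Thus the equivalence of (1)--(4) needs neither
cocovers nor cotorsion pairs.

The closest earlier results concern $n=\infty$. In this case $\add U=\add T$
says that every simple $\End_\Lambda(T)$-module embeds in $T$, a condition
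familiar from the work of Auslander and Reiten on strong tilting modules
\cite[Section 6]{AuR}. Huard and Smith \cite{HS} showed that, if
$\PP_\infty(\Lambda)$ is contravariantly finite, the corresponding tilting
module is given by the minimal approximations of the injective modules. The
idea of locating a mutation by means of minimal approximations is used to
compare two tilting or silting objects in \cite{HaU2,AiI,AT}.

The paper is arranged as follows. Section 2 contains classical facts that are
also used in \cite{IZ}. They are quoted there, and we prove them only to make
the argument self-contained. The new argument is in Section 3.1. Section 3.2 is
a supplement, not needed for Theorem \ref{intro main}, which adapts the argument
to the version for resolving subcategories \cite[Theorem 3.3]{IZ}.

Algebras are finite dimensional over an arbitrary field. Modules are finitely
generated except where stated otherwise in Section 3.2. Subcategories are full
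and closed under finite direct sums and direct summands. We write $gf$ for $f$
followed by $g$.

\section{Preliminaries}

A right approximation $p:X\to M$ is \emph{minimal} if every
$h\in\End_\Lambda(X)$ with $ph=p$ is invertible. Left approximations are defined
dually. We use the following basic facts \cite{AuS}, \cite[Section 1]{AuR}.
Every module has left and right $\add U$-approximations for every module $U$.
If an approximation exists, then a minimal one exists. Minimal approximations
are unique up to isomorphism and compatible with finite direct sums. Finally,
\emph{Wakamatsu's lemma} states that if $\CC$ is closed under extensions, the
kernel $Y$ of a minimal right $\CC$-approximation satisfies
$\Ext^1_\Lambda(\CC,Y)=0$.

A subcategory is \emph{resolving} if it contains $\Lambda$ and is closed under
extensions and kernels of epimorphisms. Examples are $\PP_n(\Lambda)$ and
${}^\bot(T^\bot)$ for any module $T$. In particular,
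\begin{equation}\label{cores}
\text{a module with a finite $\add T$-coresolution lies in }{}^\bot(T^\bot).
\end{equation}
The definition of tilting in \cite{IZ} asks for a coresolution of $\Lambda$ of
length $m=\pd T$. This makes no difference: if $m>\pd T$, the kernel $L$ of
$T^{m-1}\to T^m$ satisfies
$\Ext^1_\Lambda(T^m,L)\simeq\Ext^m_\Lambda(T^m,\Lambda)=0$, so $L\in\add T$ and
the coresolution can be shortened.

\begin{lemma}[{\cite[Section 5]{AuR}}]\label{enough}
Let $T$ be a tilting module and $Y\in T^\bot$. Every right
$\add T$-approximation of $Y$ is surjective, and its kernel lies in $T^\bot$.
\end{lemma}

\begin{proof}
Let $\Lambda\to T^0$ begin a finite $\add T$-coresolution. By \eqref{cores},
$\Ext^1_\Lambda(T^0/\Lambda,Y)=0$. So every morphism $\Lambda\to Y$ factors
through $T^0$, and hence through the approximation. This proves surjectivity.
The long exact sequence for $\Hom_\Lambda(T,-)$ gives the second claim.
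\end{proof}

Next we recall mutation, allowing several summands to be exchanged at once.

\begin{lemma}[cf.\ \cite{RS,CHU,AiI}]\label{mutation}
Let $T$ be a tilting module and $U\in\add T$. Suppose that
$0\to T\xrightarrow{g}U'\to Y\to0$ is exact, where $g$ is a minimal left
$\add U$-approximation. Then $V=U\oplus Y$ is a tilting module and $T\ge V$.
\end{lemma}

\begin{proof}
The sequence shows that $\pd V<\infty$, that $V\in T^\bot\subseteq U^\bot$, and
that $\Ext^{\ge2}_\Lambda(Y,T^\bot)=0$. As $g$ is an approximation,
$\Ext^1_\Lambda(Y,U)=0$. Thus the outer terms of the exact sequence
\[\Ext^1_\Lambda(Y,U')\to\Ext^1_\Lambda(Y,Y)\to\Ext^2_\Lambda(Y,T)\]
vanish, and we obtain $\Ext^{>0}_\Lambda(V,V)=0$.

Consider the class of modules with a finite $\add V$-coresolution. It contains
each module in $\add T$, since the minimal left $\add U$-approximation of such
a module is a direct summand of some $g^{\oplus r}$. It is also closed under
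kernels of epimorphisms. Indeed, by \eqref{cores} for $V$, an epimorphism
$f:A\to B$ in this class extends to a morphism $A^\bullet\to B^\bullet$ of
finite $\add V$-coresolutions. The shifted mapping cone, with terms
$A^j\oplus B^{j-1}$, is then a coresolution of $\Ker f$. Descending along an
$\add T$-coresolution of $\Lambda$, we see that the class contains $\Lambda$.
\end{proof}

The last result of this section is part of the Auslander--Reiten correspondence
\cite[Theorem 5.5]{AuR}. In Theorem \ref{intro main} it is needed only for
condition (5). The arguments are those of Salce \cite{S}, Auslander--Buchweitz
\cite{AuB} and Auslander--Reiten \cite{AuR}.

\begin{proposition}\label{AR}
Let $\CC\subseteq\PP_\infty(\Lambda)$ be a resolving subcategory.
\begin{enumerate}[\rm(1)]
\item If $T\in\CC$ is tilting and $\CC\subseteq{}^\bot(T^\bot)$, then $\CC$ is
contravariantly finite and equals ${}^\bot(T^\bot)$.
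\item If $\CC$ is contravariantly finite, then $\CC\cap\CC^\bot$ contains a
tilting module.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an exact sequence $0\to Y\to X\to M\to0$ with $X\in\CC$ and
$Y\in\CC^\bot$ a \emph{special sequence} for $M$. Then $X\to M$ is a right
$\CC$-approximation. Given a special sequence $0\to Y\to X\to\Omega^{-1}M\to0$,
pull back the sequence $0\to M\to I\to\Omega^{-1}M\to0$, where $I$ is the
injective hull of $M$. This gives an exact sequence
\begin{equation}\label{salce}
0\to M\to Y'\to X\to0\quad\text{with }X\in\CC\text{ and }Y'\in\CC^\bot,
\end{equation}
because $Y'$ is an extension of $I$ by $Y$.

(1) Here $T^\bot=\CC^\bot$, so every module in $T^\bot$ has a special sequence
by Lemma \ref{enough}. This includes $\Omega^{-d}M$ for $d=\pd T$ and any $M$.
Moreover, if $\Omega^{-1}M$ has a special sequence, so does $M$. To see this,
take \eqref{salce} and a special sequence $0\to Y''\to T'\to Y'\to0$. The
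kernel $X'$ of $T'\to Y'\to X$ lies in $\CC$, and $0\to Y''\to X'\to M\to0$ is
special. Hence every module $M$ has a special sequence. For
$M\in{}^\bot(T^\bot)$ it splits, and so $M\in\CC$.

(2) Since $\CC$ contains $\Lambda$ and is closed under syzygies, Wakamatsu's
lemma provides a special sequence for every module.

We first find an integer $d$ with $\CC\subseteq\PP_d(\Lambda)$. Choose $d$ such
that each simple module has a special sequence with middle term in
$\PP_d(\Lambda)$. This property passes to extensions. Indeed, let
$0\to M_1\to M\to M_2\to0$ be exact and let $0\to Y_j\to X_j\to M_j\to0$ be
special for $j=1,2$. As $\Ext^2_\Lambda(X_2,Y_1)=0$, the induced class in
$\Ext^1_\Lambda(X_2,M_1)$ comes from an extension $0\to X_1\to X\to X_2\to0$.
By the snake lemma, the resulting map $X\to M$ is surjective and its kernel is
an extension of $Y_2$ by $Y_1$. So all modules have the property. Special
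sequences for modules in $\CC$ split, and hence $\CC\subseteq\PP_d(\Lambda)$.

Starting with $X^0=\Lambda$, we obtain from \eqref{salce} exact sequences
$0\to X^j\to T^j\to X^{j+1}\to0$ with $X^{j+1}\in\CC$ and
$T^j\in\CC\cap\CC^\bot$. For $M\in\CC$ and $i>0$ we have
$\Ext^i_\Lambda(M,X^d)\simeq\Ext^{i+d}_\Lambda(M,\Lambda)=0$. Therefore
$T^0\oplus\cdots\oplus T^{d-1}\oplus X^d$ lies in $\CC\cap\CC^\bot$ and is
tilting.
\end{proof}

\section{Minimal tilting modules and minimal approximations}

\subsection{A criterion for minimality}

Fix an algebra $\Lambda$ and $n\in\{0,1,2,\ldots\}\cup\{\infty\}$. In this
subsection we prove the theorem of Iyama and Zhang.

\begin{theorem}\label{main}
The conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item Some element of $\tilt_n\Lambda$ is minimal.
\item Some element of $\tilt_n\Lambda$ is the minimum.
\item $\PP_n(\Lambda)\subseteq{}^\bot T$ for some $T\in\tilt_n\Lambda$.
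\item $\PP_n(\Lambda)={}^\bot(T^\bot)$ for some $T\in\tilt_n\Lambda$.
\item $\PP_n(\Lambda)$ is contravariantly finite in $\modu\Lambda$.
\end{enumerate}
\end{theorem}

The proof uses two properties of the module $N$ defined in \eqref{N}.

\begin{lemma}\label{test}
\begin{enumerate}[\rm(1)]
\item $N\in\PP_n(\Lambda)^\bot$.
\item Let $g$ be a morphism between modules in $\PP_n(\Lambda)$ such that
$\Hom_\Lambda(g,N)$ is surjective. Then $g$ is injective and
$\Coker g\in\PP_n(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dimension shifting gives (1). In (2), the map
$\DD g\simeq\Hom_\Lambda(g,\DD\Lambda)$ is surjective, so $g$ is injective. This
settles the case $n=\infty$. For finite $n$, the hypothesis and (1) give
$\Ext^1_\Lambda(\Coker g,N)=0$. Hence $\Ext^{n+1}_\Lambda(\Coker g,S)=0$, that
is, $\pd\Coker g\le n$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
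Let $T\in\tilt_n\Lambda$, and let $p:U\to N$ be a minimal right
$\add T$-approximation. The conditions below are equivalent.
\begin{enumerate}[\rm(a)]
\item $T$ is minimal in $\tilt_n\Lambda$.
\item $\add U=\add T$.
\item $\PP_n(\Lambda)={}^\bot(T^\bot)$.
\item $\PP_n(\Lambda)\subseteq{}^\bot T$.
\item $T$ is the minimum of $\tilt_n\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b) Let $g:T\to U'$ be a minimal left $\add U$-approximation
and $Y=\Coker g$. Every morphism $T\to N$ factors through $U$, and hence through
$g$. By Lemma \ref{test}(2), $g$ is injective and $Y\in\PP_n(\Lambda)$. By Lemma
\ref{mutation}, $U\oplus Y\in\tilt_n\Lambda$ and $T\ge U\oplus Y$. Minimality of
$T$ forces $Y\in\add T$. Thus $\Ext^1_\Lambda(Y,T)=0$, so $g$ splits and
$T\in\add U$.

(b)$\Rightarrow$(c) For $d=\pd T$ we have $\Omega^{-d}S\in T^\bot$, and so
${}^\bot(T^\bot)\subseteq\PP_d(\Lambda)\subseteq\PP_n(\Lambda)$.

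Suppose that some $M\in\PP_n(\Lambda)$ is not in ${}^\bot(T^\bot)$. As
$\pd M<\infty$, there is a largest $i>0$ such that the functor
$E=\Ext^i_\Lambda(M,-)$ does not vanish on $T^\bot$. By (b), each $Z\in T^\bot$
has a right $\add T$-approximation of the form $U^{\oplus r}\to Z$. By Lemma
\ref{enough} and the choice of $i$, it induces a surjection
\begin{equation}\label{onto}
E(U)^{\oplus r}\longrightarrow E(Z).
\end{equation}
In particular, $E(U)\ne0$.

By Lemma \ref{test}(1), $N\in T^\bot$ and $E(N)=0$. So Lemma \ref{enough} gives
an exact sequence $0\to Z\to U\xrightarrow{p}N\to0$ with $Z\in T^\bot$, and
$E(Z)\to E(U)$ is surjective. Composing with \eqref{onto}, we get
\[E(U)=\sum_{j=1}^r\Img E(f_j)\quad\text{for some }f_j\in\End_\Lambda(U)
\text{ with }pf_j=0.\]
Since $p$ is minimal, $1-f$ is invertible whenever $pf=0$. So the right ideal
$\{f\mid pf=0\}$ is contained in $J=\rad\End_\Lambda(U)$. Hence $E(U)=JE(U)$,
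and Nakayama's lemma gives $E(U)=0$, a contradiction.

(c)$\Rightarrow$(d) This holds because $T\in T^\bot$.

(d)$\Rightarrow$(e) Each $V\in\tilt_n\Lambda$ lies in ${}^\bot T$, which means
$V\ge T$.

(e)$\Rightarrow$(a) This holds in any poset.
\end{proof}

The theorem now follows at once.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{key} shows that (1)--(4) are equivalent. Proposition \ref{AR}
for $\CC=\PP_n(\Lambda)$ gives (4)$\Rightarrow$(5)$\Rightarrow$(3).
\end{proof}

We illustrate condition (b) in the simplest case.

\begin{example}
Let $n=\infty$ and $T=\Lambda$. Then $p$ is a projective cover of $\DD\Lambda$,
so (b) says that every simple left $\Lambda$-module embeds in $\Lambda$.
Condition (c) says that every module in $\PP_\infty(\Lambda)$ is projective.
Their equivalence is Bass's criterion for finitistic dimension zero \cite{B}.
\end{example}

\subsection{Resolving subcategories}

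The same two steps apply to any resolving subcategory of
$\PP_\infty(\Lambda)$. The extra cost is that the explicit module \eqref{N} is
replaced by a possibly infinitely generated one, built as in Eklof--Trlifaj
\cite{ET}.

\begin{theorem}[{\cite[Theorem 3.3]{IZ}}]
Let $\CC\subseteq\PP_\infty(\Lambda)$ be a resolving subcategory. Theorem
\ref{main} remains true with $\CC$ in place of $\PP_n(\Lambda)$ and
$\CC\cap\tilt\Lambda$ in place of $\tilt_n\Lambda$.
\end{theorem}

\begin{proof}
The implications (4)$\Rightarrow$(5)$\Rightarrow$(3)$\Rightarrow$(2)$\Rightarrow$(1)
follow as before. Let $T$ be minimal in $\CC\cap\tilt\Lambda$, chosen basic. By
Proposition \ref{AR}(1), it remains to show $\CC\subseteq{}^\bot(T^\bot)$. We
now allow infinitely generated modules. For $M\in\modu\Lambda$, the functors
$\Ext^i_\Lambda(M,-)$ commute with direct sums and direct limits.

\emph{The module $N$.} By taking universal extensions, construct a chain
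$T=N_0\subseteq N_1\subseteq\cdots$ such that $N_{j+1}/N_j$ is a direct sum of
modules in $\CC$ and $\Ext^1_\Lambda(M,N_j)\to\Ext^1_\Lambda(M,N_{j+1})$ is zero
for all $M\in\CC$. Put $N=\bigcup_jN_j$. Then $\Ext^1_\Lambda(\CC,N)=0$, and so
$\Ext^{>0}_\Lambda(\CC,N)=0$ because $\CC$ is closed under syzygies.

Each finitely generated $F\subseteq N_j$ lies in a finitely generated $F'$ with
$T\subseteq F'\subseteq N_j$ and $F'/T\in\CC$. For $j=0$ take $F'=T$. For $j>0$,
enlarge $F$ so that its image in $N_j/N_{j-1}$ is a finite subsum. By induction
choose such a module $F''\subseteq N_{j-1}$ for $F\cap N_{j-1}$. Then $F'=F+F''$
works, since $F'/F''\simeq F/(F\cap N_{j-1})\in\CC$.

Now suppose that the inclusion $T\to N$ factors through a morphism $g:T\to U'$
with $U'\in\CC$. Then $g$ is injective. Choosing $F'$ as above to contain the
image of $U'$, we obtain an exact sequence
$0\to U'\to F'\oplus\Coker g\to F'/T\to0$. Hence $\Coker g\in\CC$. This replaces
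Lemma \ref{test}(2).

\emph{Mutation.} Put $B=\End_\Lambda(T)$. A projective cover of the $B$-module
$\Hom_\Lambda(T,N)$ has the form $\Hom_\Lambda(T,p)$ for some $p:U\to N$, where
$U$ is a direct sum of indecomposable summands of $T$. Let $U_0$ be the sum of
one copy of each summand that occurs. The inclusion $T\to N$ factors through a
finite subsum of $U$, and hence through the minimal left
$\add U_0$-approximation $g$ of $T$. So $g$ is injective with cokernel in $\CC$.
Lemma \ref{mutation} and minimality of $T$ give $\Coker g\in\add T$. Thus $g$
splits and $T\in\add U_0$. As $T$ is basic, there is a split epimorphism
$\pi:U\to T$.

\emph{Nakayama's lemma.} Let $\YY$ be the class of all modules $Z$ with
$\Ext^{>0}_\Lambda(T,Z)=0$. The proof of Lemma \ref{enough} shows that $p$ is
surjective with kernel in $\YY$. It shows the same for the evaluation map
$T^{(I)}\to Z$, where $Z\in\YY$ and $I=\Hom_\Lambda(T,Z)$. Suppose that
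$\Ext^{>0}_\Lambda(M,\YY)\ne0$ for some $M\in\CC$, and take the largest $i$ such
that $E=\Ext^i_\Lambda(M,-)$ does not vanish on $\YY$. Then
$E(T)^{(I)}\to E(Z)$ is surjective for every $Z\in\YY$, so $E(T)\ne0$. Taking
$Z=\Ker p$ and using $E(N)=0$, we find that $E(T)$ is the sum of the images of
the maps $E(\pi f)$ with $f:T\to U$ and $pf=0$. Such an $f$ lies in the kernel
of a projective cover, and hence in the radical of $\Hom_\Lambda(T,U)$. So
$\pi f\in\rad B$. Therefore $E(T)=(\rad B)E(T)$ and $E(T)=0$, a contradiction.
\end{proof}

\end{document}
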